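\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title[Purity of rank over an arbitrary local field]
{Purity of rank for unitary representations of reductive groups over an arbitrary local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a purity theorem for the unitary representations of any connected reductive group, or of a covering of it, over any local field. An irreducible unitary representation $\pi$ determines a unique standard parabolic subgroup with two properties: the restriction of $\pi$ to its unipotent radical $N$ lies in a multiple of $L^2(N)$, and the root subgroups of its Levi factor act by operators in the von Neumann algebra generated by $\pi(N)$. This invariant refines the ranks of Howe and of Salmasian. Salmasian's purity theorem assumes that the characteristic is zero and that the highest root is rational, and it concerns only a part of a maximal unipotent subgroup. We remove all three restrictions. The proof does not use the orbit method, and it covers characteristics two and three.
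\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Howe \cite{Hw} measured the size of a unitary representation of the metaplectic group by its spectrum on an abelian unipotent radical. He showed that this spectrum is \emph{pure}: an irreducible representation involves characters of one rank only. Li \cite{Li} and Scaramuzzi \cite{Sc} did the same for the other classical groups. Versions for simply laced groups are due to Weissman \cite{Ws} and to Loke and Savin \cite{LS}.

The most general purity theorem known to us is that of Salmasian \cite{Sa}. He restricts a representation to a tower $N_\Gamma$ of Heisenberg groups and defines its rank, an integer, by counting the Heisenberg factors that occur. His proof separates ranks by the dimensions of Kirillov orbits. It requires a field of characteristic zero over which the highest absolute root is defined. (The further assumption of odd residual characteristic is unnecessary \cite[Remark 3.6]{BS}.) Groups such as $Sp(p,q)$ and $SL_n(\mathbb H)$ are thus excluded, and \cite{Sa} leaves their treatment open. Moreover, $N_\Gamma$ follows only one branch of Kostant's cascade \cite{Ko} and omits its components of type $\mathbf A_1$. For the split groups of types $\mathbf A_3,\mathbf B_2,\mathbf B_3,\mathbf D_4$ and $\mathbf G_2$, all nontrivial irreducible representations therefore have the same rank.

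We prove purity with no hypothesis on the field or on the reductive group, and for the whole maximal unipotent subgroup $U$. Our rank is a set $J$ of simple roots. Let $N_J$ be the corresponding unipotent radical, and let $G_J$ be the group generated by the root subgroups of the Levi factor. For every irreducible unitary representation $\pi$ there is exactly one $J$ such that
\[
\pi_{|N_J}\subseteq\infty\cdot L^2(N_J)\qquad\text{and}\qquad \pi(G_J)\subseteq\pi(N_J)''.
\]
An arbitrary unitary representation is canonically a direct sum of invariant pieces of this kind (Theorem \ref{main}). This holds even for types $\mathbf B,\mathbf C,\mathbf F_4$ in characteristic two and $\mathbf G_2$ in characteristic three, where the Heisenberg groups degenerate and the cascade has to be changed. Outside these cases we also describe the spectrum on $U$ explicitly (Theorem \ref{support}). In characteristic zero we deduce purity on every unipotent subgroup and on every reductive subgroup. We give a necessary condition on $J$, but we do not determine exactly which sets occur.

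We take the outline of the argument from \cite{Sa}: factor off a Weil representation, use induction on the Levi factor, and then check invariance under the missing subgroups of rank one. For the last step we replace orbit dimensions by a zero--one law for dilation invariant functions on a root subgroup (Lemma \ref{key}). The cascade of restricted roots was used by Wolf \cite{Wo} to obtain the Plancherel formula of $U$ for real groups. The form of our main theorem was suggested by the local structure theorem of Brion, Luna and Vust \cite{BLV}.

Section 2 contains the analytic preliminaries, and Section 3 constructs the cascade. The main theorems are stated and proved in Section 4. Section 5 compares our rank with the earlier ones and treats other subgroups.

\subsection{Notation}\label{notation}

Let $\F$ be any local field and $\mathbf G$ a connected reductive $\F$-group. Let $G$ be a topological central extension of $\mathbf G(\F)$ by a finite group. If $\F$ is archimedean we allow any countable discrete kernel. The extension splits canonically over unipotent radicals of parabolic subgroups, compatibly with conjugation \cite[Appendix I]{MW}. We regard these radicals as subgroups of $G$.

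Fix a maximal split torus $\mathbf A$, with restricted root system $\Sigma$ and a base $\Delta$. Let $B\subseteq G$ be the inverse image of the corresponding minimal parabolic, and $U$ its unipotent radical. The root subgroup of $\delta\in\Sigma$ is $U_\delta$; it contains $U_{2\delta}$ if $2\delta\in\Sigma$. For $J\subseteq\Delta$, let $N_J$ be the unipotent radical of the standard parabolic of type $J$, let $G_J$ be generated by the $U_{\pm\gamma}$ with $\gamma\in J$, and let $U_J=U\cap G_J$. Thus $U=N_J\rtimes U_J$. When $J=\{\gamma\}$ we write $N_\gamma$ and $G_\gamma$. The group $G$ is generated by $B$ and the $G_\gamma$.

Fix $t\in\F$ with $|t|>1$. For each root $\delta$ choose $a_\delta\in\langle U_\delta,U_{-\delta}\rangle$ above $\delta^\vee(t)$. It acts on the root space of $\epsilon$ by $t^{\langle\epsilon,\delta^\vee\rangle}$.

Consider the simply connected cover of the product of the isotropic simple factors of the Levi subgroup of type $J$. Its group of $\F$-points has a universal topological central extension $\tilde G_J$. In the archimedean case this is the universal covering group; otherwise it is a finite extension \cite{Mo2}, \cite{PR}. The group $\tilde G_J$ is perfect, satisfies $H^2(\tilde G_J,\mathbb T)=0$, and maps onto $G_J$, isomorphically on root subgroups. It is again a group of the kind we consider, with base $J$. If $J$ is connected, then $G_J$ is simple modulo its center \cite{Ti1}.

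Hilbert spaces are separable, von Neumann algebras contain the identity, and a prime on a set of operators denotes its commutant. We say that $\pi$ is \emph{regular on $V$} if $\pi_{|V}$ is contained in a multiple of $L^2(V)$.

\section{Integrable actions and Heisenberg groups}

\subsection{Integrable actions}

Let $\pi$ be a unitary representation on $\cH$ of a second countable locally compact nilpotent group $V$. Let $\cM$ be a von Neumann algebra normalized by $\pi(V)$. A positive $x\in\cM$ is \emph{$V$-integrable} if $\int_V\pi(v)x\pi(v)^{-1}dv$ is bounded. As in \cite{CT}, we say that $V$ \emph{acts integrably} on $\cM$ if no nonzero vector is killed by all such $x$. We use the same terms for a quotient of $V$ through which the action on $\cM$ factors. Integrability passes from $\cM$ to any larger invariant algebra.

\begin{lemma}\label{int}\
\begin{itemize}
\item[1.] $V$ acts integrably on $\cB(\cH)$ if and only if $\pi$ is regular on $V$.
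\item[2.] Let $V_1$ be a closed normal subgroup of $V$ which acts integrably on $\cM$. If $V/V_1$ acts integrably on an invariant subalgebra of $\cM\cap\pi(V_1)'$, then $V$ acts integrably on $\cM$.
\item[3.] Let $Z$ be a closed abelian normal subgroup of a second countable locally compact group $H$, and $\pi$ a unitary representation of $H$. If the spectral measure of $\pi_{|Z}$ is carried by a union of open $H$-orbits in $\hat Z$, then $Z$ acts integrably on $\pi(H)''$.
\end{itemize}
\end{lemma}

\begin{proof}
1. An integrable $x$ gives a bounded intertwiner $\cH\to L^2(V,\cH)$, which sends $\xi$ to $v\mapsto x^{1/2}\pi(v)^{-1}\xi$. If these intertwiners separate vectors, then $\pi$ is regular on $V$. Conversely, if $\cH\subseteq L^2(V,\cK)$, compress to $\cH$ the multiplications by indicator functions of compact sets.

2. If $x$ is $V_1$-integrable and $y$ is $V/V_1$-integrable, then $y^{1/2}xy^{1/2}$ is $V$-integrable, by integration in stages. A vector killed by all these operators is killed by every $y^{1/2}$.

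3. The open orbits give countably many central projections of $\pi(H)''$, so we may assume that there is one orbit $\Omega$. Haar measure on $\Omega$ is quasi-invariant. By the imprimitivity theorem \cite{Ma}, $\cH=L^2(\Omega)\otimes\cK$, where $Z$ acts by multiplication on the first factor and $\pi(H)'\subseteq1\otimes\cB(\cK)$. Hence $\pi(H)''\supseteq\cB(L^2(\Omega))\otimes1$. Part 1 applies to $L^2(\Omega)\subseteq L^2(\hat Z)$.
\end{proof}

\subsection{The Stone--von Neumann theorem and the Weil representation}

Let $Z$ be a closed central subgroup of $V$ with $V/Z$ abelian. A character $\chi$ of $Z$ is \emph{nondegenerate} if $\chi([\cdot,\cdot])$ identifies $V/Z$ with its dual. Every unitary representation with central character $\chi$ is then a multiple of a single irreducible representation $(\rho_\chi,\cH_\chi)$, which is square integrable modulo $Z$. This form of the Stone--von Neumann theorem does not involve a ground field.

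\begin{lemma}\label{svn}
Suppose that the spectral measure of $\pi_{|Z}$ is carried by nondegenerate characters. Then $\pi(V)''$ is of type I with center $\pi(Z)''$, and $V/Z$ acts integrably on it.
\end{lemma}

\begin{proof}
Decomposition over $\hat Z$ gives $\pi(V)''\cong\int^\oplus\cB(\cH_\chi)\,d\mu(\chi)$. By the orthogonality relations, a measurable field of rank one projections becomes integrable when it is cut down to a set on which the formal degree is bounded below.
\end{proof}

An automorphism of a type I algebra which fixes the center pointwise is inner \cite{Di}. To choose the implementing operators coherently we use Moore's implementation theorem \cite{Mo3}, which applies because $H^2(\tilde G_J,\mathbb T)=0$.

\begin{proposition}\label{moore}
A continuous action of $\tilde G_J$ by inner automorphisms on a von Neumann algebra with separable predual is implemented by a unique strongly continuous unitary representation with values in that algebra.
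\end{proposition}

Uniqueness holds because two such representations differ by a homomorphism from the perfect group $\tilde G_J$ to the center.

\subsection{Restriction to a root subgroup}

Let $\delta\in\Sigma$. Every $u\ne1$ in $U_\delta$ has a Bruhat decomposition $u=\bar u_1m\bar u_2$, where $\bar u_i\in U_{-\delta}$ and $m$ represents the reflection in $\delta$. As $u\to\infty$,
\begin{equation}\label{bruhat}
\bar u_1,\bar u_2\to1,\qquad m^{-1}u'm\to1\ \text{ uniformly for $u'$ in compact subsets of }U_\delta .
\end{equation}
Indeed, write $u=a_\delta^ku_0a_\delta^{-k}$ with $k\to+\infty$ and $u_0$ in a fixed compact subset of $U_\delta-\{1\}$. The three factors of $u_0$ stay bounded. Conjugation by $a_\delta^k$ contracts $U_{-\delta}$, and it turns the middle factor $m_0$ into $a_\delta^{2k}m_0$, up to a central element.

Let $C$ be the connected component of $\Delta$ which spans $\delta$, and let $\pi$ be a unitary representation of $G$. The next lemma is the Mautner phenomenon (see \cite{HM}).

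\begin{lemma}\label{mautner}
A vector $v$ fixed by an unbounded subgroup of $U_\delta$ is fixed by $G_C$.
\end{lemma}

\begin{proof}
Let $u\to\infty$ in the subgroup. The first half of (\ref{bruhat}) gives $\pi(m)v\to v$, and the second half then shows that $U_\delta$ fixes $v$. So $U_{-\delta}$ fixes each $\pi(m)v$, and hence $v$. Therefore $a_\delta$ fixes $v$. So does every $U_\epsilon$ with $\epsilon\not\perp\delta$, since it is contracted by $a_\delta$ or $a_\delta^{-1}$. Repeat the argument with $\epsilon$, using that $C$ is connected.
\end{proof}

\begin{lemma}\label{root}
If $2\delta\notin\Sigma$ and $\pi$ has no nonzero $G_C$-fixed vector, then $U_\delta$ acts integrably on $\pi(G)''$. In particular the spectral measure of $\pi_{|U_\delta}$ is absolutely continuous.
\end{lemma}

\begin{proof}
By Lemma \ref{mautner} there is no nonzero $U_\delta$-fixed vector. Suppose that $\F$ is archimedean, and identify $\hat U_\delta$ with the root space $\g_{-\delta}$. Each nonzero $X\in\g_{-\delta}$ lies in an $\mathfrak{sl}_2$-triple with neutral element $\delta^\vee$ and third member in $\g_\delta$. Hence $\mathrm{ad}X$ maps the Lie algebra of the centralizer of $\mathbf A$ onto $\g_{-\delta}$. The orbit of $X$ under this centralizer is open, and part 3 of Lemma \ref{int} applies.

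Suppose that $\F$ is nonarchimedean. Take a compact open subgroup $K_0\subset U_\delta$ and a compact open subgroup $K\subset G$ normalized by $K_0$. Let $x$ be the projection onto the $K$-fixed vectors which are orthogonal to all $K_0$-fixed vectors. For large $u\in U_\delta$ we have $\bar u_i\in K$ and $m^{-1}K_0m\subseteq K$. For $v,v'$ in the range of $x$, the vector $\pi(m)v$ is then $K_0$-fixed, so that
\[
\langle\pi(u)v,v'\rangle=\langle\pi(m)v,v'\rangle=0 .
\]
Thus $x\pi(u)x=0$ outside some compact open subgroup $K_1\subset U_\delta$. Conjugates of $x$ from different cosets of $K_1$ are orthogonal, so their integral is at most $\mathrm{vol}(K_1)$. Finally, $x$ tends strongly to $1$ if we first shrink $K$ and then enlarge $K_0$.
\end{proof}

\section{Construction of the cascade}

\subsection{The Heisenberg parabolic}\label{heis}

Fix a connected component $C$ of $\Delta$, with highest root $\beta$. The corresponding simply connected simple group is a restriction of scalars of an absolutely simple group. In describing its subgroups we may replace $\F$ by the field of definition of the latter.

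\begin{definition}\label{step}
The component $C$ is \emph{special} in the following cases.
\begin{itemize}
\item[I.] $\mathrm{char}\,\F=2$, $|C|\geq2$, and the group is of absolute type $\mathbf B_n$, or is split of type $\mathbf C_n$ or $\mathbf F_4$.
\item[II.] $\mathrm{char}\,\F=3$ and the group is split of type $\mathbf G_2$.
\end{itemize}
In these cases $\theta$ denotes the highest short root of $C$. Let $I$ be the set of roots in $\Delta$ which are orthogonal to $\beta$, and also to $\theta$ if $C$ is special. We say that $I$ is obtained from $\Delta$ by a \emph{step at $C$}, and we put $N=N_I$.
\end{definition}

\begin{proposition}\label{ordinary}
Suppose that $C$ is not special. Then $U_\beta$ is centralized by $U$ and by $G_I$, the quotient $N/U_\beta$ is abelian, and Haar almost every character of $U_\beta$ is nondegenerate for $N$.
\end{proposition}

\begin{proof}
Grade the Lie algebra of the simply connected group by $\beta^\vee$. Then $N$ has Lie algebra $\g_1\oplus\g_2$ with $\g_2=\g_\beta$, and the roots of $G_I$ have degree zero. This gives the first two assertions. The commutator map of $N$ is the bracket $\g_1\times\g_1\to\g_2$. A nonzero polynomial vanishes only on a null set, so it suffices to find one $\xi\in\g_2^*\otimes\overline\F$ for which $\xi([\cdot,\cdot])$ is nondegenerate.

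Let $l\in\{1,2,3\}$ be the ratio of the squared lengths of the absolute roots. The normalized Killing form on the Chevalley lattice gives an invariant form $\kappa$ over $\overline\F$. It pairs opposite long root vectors to $1$, and opposite short root vectors to $l$. Assume that $l\neq0$ in $\F$. Then $\kappa$ pairs $\g_{-1}$ perfectly with $\g_1$. By \cite[Th\'eor\`eme 7.2]{BT}, $\beta^\vee$ extends to a homomorphism from $SL_2$. This provides $E_\pm\in\g_{\pm2}$ with $[E_+,[E_-,X]]=X$ for $X\in\g_1$. Thus $\mathrm{ad}E_-$ is injective on $\g_1$, and $\xi=\kappa(E_-,\cdot)$ works.

If $l=0$ in $\F$, we use the classification over nonarchimedean fields \cite{Ti2}. Groups of types $\mathbf F_4$ and $\mathbf G_2$ are split, and those of type $\mathbf B_n$ have split rank at least $n-1$. Hence the only nonspecial case is the quaternionic form of $\mathbf C_n$, $n\geq2$. Over $\overline\F$, the group $N$ is then the unipotent radical of the stabilizer of an isotropic plane. Take for $\xi$ the coordinate of the absolute root $\ep_1+\ep_2$. It pairs $\ep_1\pm\ep_j$ with $\ep_2\mp\ep_j$, with structure constants $\pm1$.
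\end{proof}

\subsection{Special components}\label{special}

Assume that $C$ is special. We number the roots of $C$ as Bourbaki does. The descriptions below follow from Chevalley's commutator formula, in which two short root subgroups now commute when the sum of their roots is long. In type $\mathbf B$, split or not, they follow from the usual model of the orthogonal group. There $U_{\ep_i}$ is a copy of the anisotropic kernel of the quadratic form, and commutators of short root subgroups are given by its polar form. The radical of the polar form is a line $R_i\subseteq U_{\ep_i}$.

Put $R=R_1$ in type $\mathbf B$, and $R=U_\theta$ otherwise. Both $U_\beta$ and $R$ are lines in the center of $U$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$C$&$\beta$&$\theta$&$C-I$\\ \hline
$\mathbf B_r$&$\ep_1+\ep_2$&$\ep_1$&$\alpha_1,\alpha_2$\\
$\mathbf C_r$&$2\ep_1$&$\ep_1+\ep_2$&$\alpha_1,\alpha_2$\\
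$\mathbf F_4$&$\ep_1+\ep_2$&$\ep_1$&$\alpha_1,\alpha_4$\\
$\mathbf G_2$&$3\alpha_1+2\alpha_2$&$2\alpha_1+\alpha_2$&$\alpha_1,\alpha_2$\\ \hline
\end{tabular}
\end{center}
\medskip

For $\delta\in\{\beta,\theta\}$, let $V_\delta$ be the unipotent radical generated by the $U_\epsilon$ with $\langle\epsilon,\delta^\vee\rangle>0$. Put $V=V_\theta$ in characteristic two and $V=V_\beta$ in characteristic three. Let $Z$ be the center of $V$, and let $\Omega\subset\hat Z$ be the set of characters which are nontrivial on both $U_\beta$ and $R$.

\begin{proposition}\label{specialprop}
The quotient $V/Z$ is abelian, and each character in $\Omega$ is nondegenerate. Its orbit under the parabolic with unipotent radical $V$ is open in $\hat Z$. The group $N/V$ acts properly on $\Omega$.
\end{proposition}

\begin{proof}
In type $\mathbf G_2$ we have $Z=U_\beta U_\theta U_{\theta-\alpha_1}$. The other two root subgroups of $V$ are paired into $U_\beta$ with structure constant $\pm1$. Also $N=V\rtimes U_{\alpha_1}$, and
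$[x_{\alpha_1}(s),x_{\theta-\alpha_1}(u)]=x_\theta(\pm su)$.
So $U_{\alpha_1}$ acts on $\Omega$ by translating the third coordinate, simply transitively. Since $\beta$ and $\theta$ form a basis of the weight lattice, the torus is transitive on the first two coordinates. This proves the proposition for $\mathbf G_2$.

In characteristic two, $Z$ is the part of $V$ of degree two for $\theta^\vee$. In type $\mathbf B$ it is all of $V$. In types $\mathbf C$ and $\mathbf F_4$ the roots of degree one are short, and the only nontrivial commutators pair $U_\epsilon$ with $U_{\theta-\epsilon}$ into $R$, with structure constant $1$. This gives the first assertion.

We have $Z=\F z_+\oplus Z_0\oplus\F z_-$, where $\F z_+=U_\beta$ and $\F z_-=U_{2\theta-\beta}$. The space $Z_0$ carries a quadratic form $Q$ whose polar form $b$ has radical $R$, and $Q_{|R}\neq0$. The group $N$ is the semidirect product of $V$ with a group $\{n_y:y\in Z_0\}$ of Siegel transformations:
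\[
n_yz_+=z_+,\qquad n_yz=z+b(y,z)z_+\quad(z\in Z_0),\qquad n_yz_-=z_-+y+Q(y)z_+ .
\]
The opposite group $\{\bar n_y\}$ acts by the same formulas with $z_+$ and $z_-$ exchanged. For $\mathbf C_r$ and $\mathbf F_4$, these are formulas in subgroups of types $\mathbf B_2$ and $\mathbf B_4$ respectively. Write $\xi\in Z^*\cong\hat Z$ as $(c,\lambda,c')$, so that $\Omega=\{c\neq0,\ \lambda_{|R}\neq0\}$. Then
\begin{equation}\label{siegel}
\xi\circ n_y=\bigl(c,\ \lambda+c\,b(y,\cdot),\ c'+\lambda(y)+c\,Q(y)\bigr).
\end{equation}
At $\xi\in\Omega$, the tangent vectors $(0,c\,b(y,\cdot),\lambda(y))$ fill the subspace $\{c=0,\lambda_{|R}=0\}$, which has codimension two. The $\bar n_y$ with $y\in R$ contribute $(\lambda(y),0,0)$. The torus $\beta^\vee$ moves $\lambda_{|R}$ with nonzero derivative, because $\langle\theta,\beta^\vee\rangle=1$. So the orbit map is a submersion and the orbit is open.

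Suppose that $\xi$ and $\xi\circ n_y$ stay in a compact subset of $\Omega$. By the middle coordinate of (\ref{siegel}), $y=y'+sy_0$, where $y'$ is bounded and $y_0$ spans $R$. The last coordinate is then $cQ(y_0)s^2+O(|s|+1)$, so $s$ is bounded as well. This proves properness.
\end{proof}

\subsection{Admissible sets and rankable representations}\label{rankable}

Definition \ref{step} can be applied again to $\tilde G_I$. We call $J\subseteq\Delta$ \emph{admissible} if there is a chain
\begin{equation}\label{chain}
\Delta=J_0\supset J_1\supset\cdots\supset J_k=J\qquad(k\geq0)
\end{equation}
in which $J_i$ is obtained from $J_{i-1}$ by a step at a component $C_i$ of $J_{i-1}$. Let $\beta_i$ be the highest root of $C_i$, and let $H^i=N_{J_i}\cap U_{J_{i-1}}$. Then $U_{J_{i-1}}=H^i\rtimes U_{J_i}$ and $N_J=H^1\cdots H^k$.

Assume that no $C_i$ is special, and let $\chi_i$ be a character of $U_{\beta_i}$ which is nondegenerate for $H^i$. By Propositions \ref{ordinary} and \ref{moore}, $\rho_{\chi_i}$ extends uniquely to $H^i\rtimes\tilde G_{J_i}$. We restrict the extension to $U_{J_{i-1}}=U/N_{J_{i-1}}$ and view it as a representation of $U$. Following \cite{Sa}, we call
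\[
\tau_\chi=\rho_{\chi_1}\otimes\cdots\otimes\rho_{\chi_k}
\]
a \emph{rankable representation of type $J$}. The $\tau_\chi$ are irreducible and pairwise inequivalent. Indeed, restriction to $H^1$ shows that a nonzero intertwiner $\tau_\chi\to\tau_{\chi'}$ forces $\chi_1=\chi_1'$ and has the form $1\otimes T$, and we can continue with $T$.

\section{Main theorems}

\subsection{Mackey analysis}

Let $C$, $I$ and $N$ be as in Definition \ref{step}.

\begin{proposition}\label{mackey}
Let $\pi$ be a unitary representation of $G$ with no nonzero $G_C$-fixed vector.
\begin{itemize}
\item[1.] $N$ acts integrably on $\pi(G)''$.
\item[2.] The action of $\tilde G_I$ on $\pi(N)''$ is implemented by a unique unitary representation $\omega$ with values in $\pi(N)''$.
\item[3.] Each $\alpha\in\Delta-I$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(a)] $\alpha\perp I$ and $\omega(\tilde G_I)\subseteq\pi(N_\alpha)''$.
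\item[(b)] $2\alpha\notin\Sigma$, and there is a projection valued measure on $U_\alpha$, with values in the center of $\pi(N_\alpha)''$, which is covariant for translation by $U_\alpha$ and for conjugation by every $a_\gamma$.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
1. Suppose that $C$ is not special. By Lemma \ref{root} and Proposition \ref{ordinary}, $U_\beta$ acts integrably and its spectral measure is carried by nondegenerate characters. Apply Lemma \ref{svn} and part 2 of Lemma \ref{int}.

Suppose that $C$ is special. By Lemma \ref{mautner}, the spectral measure of $Z$ is carried by $\Omega$. We use the three assertions of Proposition \ref{specialprop}. The group $Z$ acts integrably on $\pi(G)''$ by part 3 of Lemma \ref{int}. The group $V/Z$ acts integrably on $\pi(V)''$ by Lemma \ref{svn}. The group $N/V$ acts integrably on $\pi(Z)''$, because properness makes the indicator function of a compact subset of $\Omega$ integrable. Now apply part 2 of Lemma \ref{int} twice.

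2. By Proposition \ref{moore} it suffices to show that $G_I$ acts by inner automorphisms. The components of $\Delta$ other than $C$ centralize $N$, so $\omega$ is trivial if $I\cap C=\emptyset$. If $C$ is not special, then $\pi(N)''$ is of type I and $G_I$ fixes its center $\pi(U_\beta)''$, which is enough. Two cases remain.

\emph{Special types $\mathbf B_r$ and $\mathbf C_r$, $r\geq3$.} We have $N=W\rtimes U_{\alpha_1}$ with $W=N\cap N_{\alpha_1}$. In type $\mathbf C_r$, $W=V$, with center $U_{2\ep_1}U_{\ep_1+\ep_2}U_{2\ep_2}$. In type $\mathbf B_r$, $W=V_\beta$, with center $U_\beta R_1R_2$. Its commutator map is bilinear with values in the line $U_\beta$, so every central character which is nontrivial on $U_\beta$ is nondegenerate. In both types Lemma \ref{svn} applies to $W$, and $G_I$ centralizes the center of $W$. So the action on $\pi(W)''$ is implemented by a representation $\omega$ in $\pi(W)''$. The group $U_{\alpha_1}$ normalizes $W$ and commutes with $G_I$. By uniqueness, $\pi(U_{\alpha_1})$ commutes with $\omega$. Hence $\omega$ implements the action on all of $\pi(N)''$.

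\emph{Special type $\mathbf F_4$.} Let $Y$ be the product of the four groups $U_{\ep_2\pm\ep_j}$, $j=3,4$. Then $N=VY\rtimes U_{\ep_2}$. Let $\Xi\subset\Omega$ consist of the characters which are trivial on the four groups $U_{\ep_1\pm\ep_j}$, $j=3,4$. By (\ref{siegel}), the action map $Y\times\Xi\to\Omega$ is a homeomorphism. The imprimitivity theorem gives
\[
\pi(VY)''=\cB(L^2(Y))\otimes\tau(V)'',
\]
where $\tau$ is a representation of $V$ with central spectrum in $\Xi$. By Lemma \ref{svn} this algebra is of type I, and its center consists of the $Y$-invariant functions on $\Omega$.

The group $G_{I\cap C}$ centralizes $U_{\ep_1\pm\ep_2}$, $U_{\ep_1}$ and $U_{\ep_2}$. Let $g_1,g_2\in G_{I\cap C}$ normalize $\mathbf A$. They normalize $V$ and $Y$ and fix $\Xi$ pointwise. So they act on $\pi(VY)''$ as conjugation by unitaries $w_1,w_2\in\pi(VY)''$. For $u\in U_{\ep_2}$, the unitary $\pi(u)w_i\pi(u)^{-1}$ implements the same automorphism as $w_i$, so the two differ by a central factor. Thus $\pi(u)$ commutes with the group commutator $[w_1,w_2]$. It follows that $[g_1,g_2]$ acts on $\pi(N)''$ by an inner automorphism.

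Take $g_1=a_{\alpha_2}$, and let $g_2$ represent the reflection in $\alpha_2$. Then $[g_1,g_2]$ is not central. The elements of $G_{I\cap C}$ which act by inner automorphisms therefore form a noncentral normal subgroup. This subgroup is all of $G_{I\cap C}$, which is perfect and simple modulo its center.

3. The proof of part 2 gives (a) when $I\cap C=\emptyset$, and also for $\alpha_1$ in the special types $\mathbf B_r$ and $\mathbf C_r$. In every other case we find a root $\delta$ with the following properties: $U_\delta$ is central in $U$; $U_{\delta-\alpha}$ is central in $N_\alpha$; and for almost every $\chi$ in the spectrum of $U_\delta$, the pairing $\chi([\cdot,\cdot])$ puts $U_\alpha$ and $U_{\delta-\alpha}$ in duality.

If $C$ is not special, take $\delta=\beta$. Since $|C|\geq2$, the roots $\alpha$ and $\beta-\alpha$ are distinct and of degree one for $\beta^\vee$, and their doubles are not roots. By comparing heights, we see that $i(\beta-\alpha)+j\epsilon$, with $i,j\geq1$ and $\epsilon$ a positive root, can be a root only for $\epsilon=\alpha$. So $U_{\beta-\alpha}$ is central in $N_\alpha$. The duality holds whenever $\chi$ is nondegenerate.

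If $C$ is special, take $(\alpha,\delta)=(\alpha_2,\beta)$ for $\mathbf B_r$, $(\alpha_2,\theta)$ for $\mathbf C_r$, and $(\alpha_1,\beta)$ or $(\alpha_4,\theta)$ for $\mathbf F_4$; here $r\geq3$. The reflection in $\alpha$ normalizes $N_\alpha$ and carries $U_\delta$ to $U_{\delta-\alpha}$, so the latter is central in $N_\alpha$. The three root subgroups are lines, with $[x_\alpha(s),x_{\delta-\alpha}(u)]=x_\delta(su)$. So the duality holds for all $\chi\neq1$.

For almost every $\xi$ in the spectrum of $U_\delta U_{\delta-\alpha}$, there is now a unique $u(\xi)\in U_\alpha$ such that $u(\xi)^{-1}\cdot\xi$ is trivial on $U_{\delta-\alpha}$. The image of the spectral resolution under $\xi\mapsto u(\xi)$ satisfies (b).
\end{proof}

\subsection{Statement of the main theorems}

Let $\pi$ be any unitary representation of $G$ on $\cH$, and let $\gamma\in\Delta$. Since $G_\gamma U=UG_\gamma$, the set
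\[
\{x\in\pi(U)''\ :\ \pi(G_\gamma)x\subseteq\pi(U)''\}
\]
is a weakly closed two-sided ideal of $\pi(U)''$. It therefore equals $e_\gamma\pi(U)''$ for a unique central projection $e_\gamma=e_\gamma(\pi)$ of $\pi(U)''$. As $B$ normalizes $U$ and $G_\gamma U$, this projection commutes with $\pi(B)$. For $J\subseteq\Delta$ set
\[
\cH_J=\prod_{\gamma\in J}e_\gamma\prod_{\gamma\in\Delta-J}(1-e_\gamma)\,\cH .
\]
Clearly $\cH$ is the orthogonal sum of the $\cH_J$.

\begin{definition}
A nonzero representation $\pi$ has \emph{pure rank $J$} if $\cH=\cH_J$.
\end{definition}

Larger representations have smaller sets $J$. The trivial representation has rank $\Delta$.

\begin{theorem}\label{main}
Let $G$ be as in Section \ref{notation}, and let $\pi$ be a unitary representation of $G$. Every $\cH_J$ is $G$-invariant, and it is zero unless $J$ is admissible. The representation $\pi_J$ on $\cH_J$ has the following properties.
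\begin{itemize}
\item[(i)] $\pi_J$ is regular on $N_J$.
\item[(ii)] $\pi_J(G_J)\subseteq\pi_J(N_J)''$.
\end{itemize}
Conversely, a nonzero representation with properties {\rm(i)} and {\rm(ii)} has pure rank $J$.
\end{theorem}

\begin{corollary}
An irreducible unitary representation of $G$ has pure rank. Its rank is the only set $J$ for which it satisfies {\rm(i)} and {\rm(ii)}.
\end{corollary}

\begin{theorem}\label{support}
Let $\pi$ have pure rank $J$. Suppose that no $C_i$ in a chain (\ref{chain}) is special, as is always the case if $\mathrm{char}\,\F\neq2,3$. Then $\pi_{|U}$ is contained in a multiple of $\int^\oplus\tau_\chi\,d\chi$, where $d\chi$ is Haar measure on $\hat U_{\beta_1}\times\cdots\times\hat U_{\beta_k}$.
\end{theorem}

\noindent{\bf Remark.} In the special cases Theorem \ref{main} excludes the smallest nontrivial rank of the usual cascade. For $Sp_4$ in characteristic two and $\mathbf G_2$ in characteristic three, every unitary representation without invariant vectors is regular on $U$. For $\mathbf F_4$ in characteristic two, the only admissible sets are $\Delta$, $\{\alpha_2,\alpha_3\}$ and $\emptyset$.

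\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Call a projection $p$ \emph{$\gamma$-dissipative} if there is a central projection $d$ of $\pi(U)''$ whose conjugates $d_j=\pi(a_\gamma^j)d\pi(a_\gamma^{-j})$, $j\in\mathbb Z$, are mutually orthogonal with sum $p$.

\begin{lemma}\label{wander}
Let $p$ be $\gamma$-dissipative. If $x$ and $\pi(a_\gamma)x$ both lie in $\pi(U)''$, then $px=0$. In particular $pe_\gamma=0$.
\end{lemma}

\begin{proof}
Each $d_j$ is central in $\pi(U)''$, so
$d_j\pi(a_\gamma)x=\pi(a_\gamma)d_jx=d_{j+1}\pi(a_\gamma)x$.
The outer terms have orthogonal ranges. Hence $d_jx=0$ for all $j$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $\alpha$ satisfies condition {\rm(b)} of Proposition \ref{mackey}. Let $\gamma\in\Delta$, and put $e=e_\gamma$ and $a=a_\gamma$.
\begin{itemize}
\item[1.] If $\alpha\perp\gamma$, then $e$ and $\pi(a)e$ lie in $\pi(N_\alpha)''$.
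\item[2.] If $\alpha\not\perp\gamma$, then $e$ commutes with $\pi(G_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (b) provides a system of imprimitivity on $U/N_\alpha$. So $\cH=L^2(U_\alpha)\otimes\cK$, where $U_\alpha$ acts by translations and $v\in N_\alpha$ acts by the field $u\mapsto\tau(u^{-1}vu)$, for some representation $\tau$ of $N_\alpha$. The multiplication operators belong to $\pi(N_\alpha)''$. With $\mathcal R=\tau(N_\alpha)'$, it follows that
\[
\pi(N_\alpha)'=L^\infty(U_\alpha)\otimes\mathcal R,\qquad\pi(U)'=1\otimes\mathcal R .
\]
In particular $e=1\otimes e_0$. Let $D$ be the unitary operator on $L^2(U_\alpha)$ induced by the dilation $u\mapsto aua^{-1}$. By covariance, $(D^{-1}\otimes1)\pi(a)$ commutes with all translations and multiplications. Hence $\pi(a)=D\otimes\sigma$ for a unitary $\sigma$. Since $\pi(a)e\in\pi(U)''$, the operator $\sigma$ commutes with $e_0\mathcal R$.

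1. Here $D=1$. So $e$ and $\pi(a)e$ commute with $L^\infty(U_\alpha)\otimes\mathcal R$, as required.

2. Let $n\in G_\alpha$ represent the reflection in $\alpha$, and put
\[
f=\pi(n)e\pi(n)^{-1},\qquad x=e(1-f)e\geq0 .
\]
As $n$ normalizes $N_\alpha$, the operator $x$ is a field $u\mapsto x(u)\in e_0\mathcal R$. As $n^{-1}an\in B$, it commutes with $\pi(a)$. Since $\sigma$ commutes with its values, we get $x(aua^{-1})=x(u)$ almost everywhere. Fix $\xi\in\cK$. The bounded nonnegative function $\phi(u)=\langle x(u)\xi,\xi\rangle$ on the vector space $U_\alpha$ is then invariant under multiplication by a scalar $s$ with $|s|>1$.

Let $u\to\infty$ in $U_\alpha$. In the notation of (\ref{bruhat}) we have $un\in\bar u_1B$, so
\[
\pi(u)f\pi(u)^{-1}=\pi(\bar u_1)e\pi(\bar u_1)^{-1}\longrightarrow e
\]
strongly. Since $e$ commutes with $\pi(u)$, it follows that $\pi(u)x\pi(u)^{-1}\to0$. Let $O$ be the unit ball of a norm on $U_\alpha$. Testing on $1_O\otimes\xi$ shows that $\phi*1_O$ vanishes at infinity. For large $j$,
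\[
\mathrm{vol}(O)\int_{s^jO}\phi\ \leq\int_{s^{j+1}O}\phi*1_O ,
\]
so the mean of $\phi$ over $s^jO$ tends to zero. But this mean does not depend on $j$, by dilation invariance. Hence $\phi=0$.

Thus $x=0$, that is, $e\leq f$. Conjugating by $n$ and using $n^2\in B$ gives $f\leq e$. So $e$ commutes with $\pi(n)$ and $\pi(U_\alpha)$, and hence with $\pi(G_\alpha)$.
\end{proof}

We now prove the following three statements together, for all $G$ and $\pi$, by induction on $|\Delta|$.
\begin{itemize}
\item[(A)] Each $1-e_\gamma$ is $\gamma$-dissipative.
\item[(B)] Each $e_\gamma$ commutes with $\pi(G)$.
\item[(C)] If $\cH_J\neq0$, then $J$ is admissible, $N_J$ acts integrably on $\pi_J(G)''$, and (ii) holds.
\end{itemize}
There is nothing to prove for $\Delta=\emptyset$. Otherwise fix a component $C$. The projection onto the $G_C$-fixed vectors commutes with $\pi(G)$, and it lies in $\pi(U_\beta)''$ by Lemma \ref{mautner}. So we may treat its range and its kernel separately. On its range, $e_\gamma=1$ for $\gamma\in C$, and the statements follow from the induction hypothesis for $\tilde G_{\Delta-C}$.

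Assume therefore that $\pi$ has no nonzero $G_C$-fixed vector. With $I$, $N$ and $\omega$ as in Proposition \ref{mackey}, put
\begin{equation}\label{nu}
\nu(g)=\omega(g)^{-1}\pi(g)\qquad(g\in\tilde G_I).
\end{equation}
These operators commute with $\pi(N)''$, and hence with $\omega$. So $\nu$ is a unitary representation of $\tilde G_I$, and the induction hypothesis applies to it. The algebra $\pi(U)''$ is generated by the commuting algebras $\pi(N)''$ and $\nu(U_I)''$. In particular, central elements of $\nu(U_I)''$ are central in $\pi(U)''$.

\medskip\noindent\emph{Proof of} (A). Let $\alpha\in\Delta-I$. Then $a_\alpha$ expands one of the groups $U_\beta$ and $R$, the second being needed only if $C$ is special. This group is central in $U$ and has no nonzero fixed vector. Take for $d$ the spectral projection of a fundamental domain for $a_\alpha$ in the set of its nontrivial characters. This shows that $1$ is $\alpha$-dissipative, so $e_\alpha=0$.

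Let $\gamma\in I$. The factorization $\pi=\omega\nu$ gives $e_\gamma(\nu)\leq e_\gamma(\pi)$. Conjugation by $\pi(a_\gamma)$ agrees with conjugation by $\nu(a_\gamma)$ on $\nu(U_I)''$. So $1-e_\gamma(\nu)$ is $\gamma$-dissipative for $\pi$ as well, and Lemma \ref{wander} gives
\begin{equation}\label{same}
e_\gamma(\pi)=e_\gamma(\nu)\qquad(\gamma\in I).
\end{equation}

\medskip\noindent\emph{Proof of} (B). Let $\gamma\in I$ and $e=e_\gamma$. By (\ref{same}) and induction, $e$ commutes with $\nu$ and $\omega$, and hence with $\pi(G_I)$. It also commutes with $\pi(B)$. It remains to consider $G_\alpha$ for $\alpha\in\Delta-I$.

If $\alpha\not\perp\gamma$, then (b) holds and part 2 of Lemma \ref{key} applies. Suppose that $\alpha\perp\gamma$. Then $e$ and $\pi(a_\gamma)e$ lie in $\pi(N_\alpha)''$. In case (b) this is part 1 of Lemma \ref{key}. In case (a) it holds because $\pi(N_\alpha)''$ contains $\omega(\tilde G_I)$ and $\pi(U_I)$, and hence also $\nu(U_I)''$.

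Any $g\in G_\alpha$ normalizes $N_\alpha$ and commutes with $a_\gamma$. So both $f=\pi(g)e\pi(g)^{-1}$ and $\pi(a_\gamma)f$ lie in $\pi(N_\alpha)''\subseteq\pi(U)''$. By (A) and Lemma \ref{wander}, $f\leq e$. Replacing $g$ by $g^{-1}$ gives $f=e$.

\medskip\noindent\emph{Proof of} (C). If $\cH_J\neq0$, then $J\subseteq I$, and by (\ref{same}) $\cH_J$ is also the space of $\nu_J$. So $J$ is admissible. We have $N_J=N\rtimes(N_J\cap U_I)$. The first factor acts integrably on $\pi_J(G)''$ by Proposition \ref{mackey}. By induction, the second acts integrably on the subalgebra $\nu_J(\tilde G_I)''$, which commutes with $\pi_J(N)$. Hence $N_J$ acts integrably, by Lemma \ref{int}. Finally, $\pi_J(N_J)''$ contains the restriction of $\omega$ to $\cH_J$, and therefore contains $\nu_J(N_J\cap U_I)''$. So (ii) for $\nu_J$ implies (ii) for $\pi_J$.

\medskip
This completes the induction. Property (i) follows from (C) and Lemma \ref{int}.

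For the converse, let $\pi$ satisfy (i) and (ii) for $J$. By (ii), $e_\gamma=1$ for $\gamma\in J$. Suppose that $\cH_K\neq0$ for some $K\supsetneq J$. Then $\pi_K$ is regular on $N_J$, while $\pi_K(N_J)\subseteq\pi_K(N_K)''$. Choose a nonzero $N_J$-integrable $x\in\cB(\cH_K)$. After averaging $x$ over a compact neighbourhood of $1$ in $N_J$, we may assume that it is also $N_K$-integrable. Its integral over $N_K$ is nonzero and commutes with $\pi_K(N_K)$, hence with $\pi_K(N_J)$. Since $N_J/N_K$ has infinite volume, this contradicts the $N_J$-integrability of $x$. \qed

\subsection{Proof of Theorem \ref{support}}

We first note that if a direct integral $\int^\oplus\pi_x\,d\mu(x)$ has pure rank $J$, then so does almost every nonzero $\pi_x$. For $\gamma\in J$, the relations $\pi(g)\in\pi(U)''$, with $g$ in a countable dense subset of $G_\gamma$, pass to almost every fibre. For $\gamma\notin J$, the projection $d$ of (A) decomposes, and it shows that $1$ is $\gamma$-dissipative in almost every fibre.

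We use induction on $k$. If $k=0$, then (ii) says that the perfect group $G_\Delta$ acts by scalars, and so it acts trivially. If $k>0$, then $C_1\not\subseteq J$, so $\pi$ has no nonzero $G_{C_1}$-fixed vector. By Lemma \ref{root} and Proposition \ref{ordinary}, the pullback of $\pi$ to $H^1\rtimes\tilde G_{J_1}$ has the form
\[
\int^\oplus\rho_{\chi_1}\otimes\nu_{\chi_1}\,d\chi_1 ,
\]
where the $\nu_{\chi_1}$ are representations of $\tilde G_{J_1}$, possibly zero. The representation (\ref{nu}) is $\int^\oplus1\otimes\nu_{\chi_1}\,d\chi_1$, and it has pure rank $J$ by (\ref{same}). Hence almost every nonzero $\nu_{\chi_1}$ has pure rank $J$. By induction, its restriction to $U_{J_1}$ lies in a multiple of $\int^\oplus\rho_{\chi_2}\otimes\cdots\otimes\rho_{\chi_k}\,d\chi_2\cdots d\chi_k$. Integration over $\chi_1$ finishes the proof. \qed

\section{Relation with the earlier theories}

\subsection{The H-tower rank}

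Let $G$ be as in \cite{Sa}. The group $N_\Gamma$ of that paper is $H^1\cdots H^s$ for a particular chain with nested components $\Delta=C_1\supset\cdots\supset C_s$. Its Weil extensions agree with those of Section \ref{rankable}, because the homomorphism from $\tilde G_{J_i}$ to the symplectic group lifts to the metaplectic group.

Let $J$ be admissible, and let $k$ be the number of $i\leq s$ with $C_i\not\subseteq J$. Steps at disjoint components commute, so $J$ can be reached by a chain which begins with $C_1,\ldots,C_k$. Its later steps take place inside $J_k$ and, if $k<s$, away from $C_{k+1}$. The corresponding factors of $\tau_\chi$ are therefore trivial on $N_\Gamma$. So $\tau_\chi$ restricts to a multiple of a rankable representation of rank $k$ in the sense of \cite{Sa}. Theorems \ref{main} and \ref{support} thus contain both main theorems of \cite{Sa}, and the rank defined there is
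\[
\#\{i\leq s\ :\ C_i\not\subseteq J\}.
\]

\subsection{$N$-rank and restriction to other subgroups}

In characteristic zero we identify the dual of a unipotent group with its space of coadjoint orbits (\cite{CG}, \cite[\S4]{Mo1}).

\begin{theorem}\label{unip}
Assume that $\mathrm{char}\,\F=0$. Let $\mathbf V\to\mathbf G$ be a homomorphism from a unipotent $\F$-group with Lie algebra $\mathfrak v$, and put $V=\mathbf V(\F)$. For each admissible $J$ there is an irreducible closed subvariety $\mathbf X\subseteq\mathfrak v^*$ with the following property. For every $\pi$ of pure rank $J$, the spectral measure of $\pi_{|V}$ is carried by the orbits in $\mathbf X$, and the orbits contained in a proper closed subvariety of $\mathbf X$ form a null set.
\end{theorem}

\begin{proof}
After passing to the image and conjugating, we may assume that $V\subseteq U$. Write $\kappa(\ell)$ for the irreducible representation attached to a functional $\ell$. Its restriction to a subgroup of codimension one is either irreducible or the Haar integral of a one-parameter family of conjugates \cite[\S2.5]{CG}. Iterating along a chain of subgroups from $U$ to $V$, we see that $\kappa(\ell)_{|V}$ is quasi-equivalent to
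\begin{equation}\label{res}
\int_U^\oplus\kappa\bigl((u\cdot\ell)_{|\mathfrak v}\bigr)\,du .
\end{equation}

View $\chi_i$ as a functional on $\mathfrak u$ which vanishes on all root spaces but that of $\beta_i$. We claim that $\tau_\chi=\kappa(\chi_1+\cdots+\chi_k)$. The group $U_{J_i}$ fixes $\chi_i$, so $\kappa(\chi_i)$ restricts irreducibly to $H^i$. It therefore equals $\rho_{\chi_i}\otimes\eta$ for a unique character $\eta$ of $U_{J_i}$. Both $\kappa(\chi_i)$ and $\rho_{\chi_i}$ are fixed up to equivalence by the $a_\gamma$ with $\gamma\in J_i$. So is $\eta$, which forces $\eta=1$. As $\tau_\chi$ is irreducible, the claim follows from (\ref{res}) for the diagonal subgroup of $U^k$.

By Theorem \ref{support}, the spectral measure of $\pi_{|V}$ is now absolutely continuous with respect to the image of the Haar measure class under the polynomial map
\[
\Phi(u,\chi)=\bigl(u\cdot(\chi_1+\cdots+\chi_k)\bigr)_{|\mathfrak v}.
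\]
Its domain is an affine space. Let $\mathbf X$ be the Zariski closure of its image. The inverse image of a proper closed subvariety of $\mathbf X$ is a proper closed subvariety of the domain, and so it is null.
\end{proof}

In particular, almost all orbits in $\pi_{|V}$ have the same dimension, which depends only on $J$. If $\mathbf V$ is a space of matrices, as in \cite{Hw}, \cite{Li} and \cite{Sc}, the same holds for the matrix rank. Thus $J$ determines the $N$-rank over its whole range. The rank of \cite{Sa} does not: as observed there, it does not separate the $N$-ranks $4$ and $6$ for $SO(6,6)$.

\begin{corollary}\label{reductive}
Assume that $\mathrm{char}\,\F=0$, and let $\mathbf G_1\to\mathbf G$ be a homomorphism of connected reductive groups. If $\pi$ has pure rank $J$, then its pullback to the induced covering of $\mathbf G_1(\F)$ has pure rank, and this rank depends only on $J$ and the homomorphism.
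\end{corollary}

\begin{proof}
Apply Theorem \ref{unip} to the maximal unipotent subgroup $\mathbf V$ of $\mathbf G_1$. For each admissible set $K$ of $\mathbf G_1$, fix a chain, and let $\mathcal X_K\subseteq\mathfrak v^*$ be the union of the orbits of the rankable representations of type $K$. These sets are disjoint, because $a_\gamma$ fixes the class of such a representation if and only if $\gamma\in K$.

They are also Zariski constructible. For $\ell$ to lie in $\mathcal X_K$, its restriction to the root space of $\beta_1$ must be nondegenerate. There is then a unique $H^1$-conjugate of $\ell$ which vanishes on the other root spaces of $H^1$, and it depends rationally on $\ell$. The remaining condition is that its restriction to the Lie algebra of $U_{J_1}$ lie in the corresponding set for the rest of the chain. For the empty chain this set is $\{0\}$.

Hence at most one $\mathcal X_K$ meets $\mathbf X$ in a Zariski dense set, and the others are null. By Theorem \ref{support} for $\mathbf G_1$, the summands of all other ranks vanish.
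\end{proof}

Kitagawa \cite{Ki} proved an algebraic statement of a similar kind for restrictions of $\g$-modules, with a different notion of rank. We have not proved Theorem \ref{unip} or Corollary \ref{reductive} in positive characteristic. Purity of tensor products, however, holds over every local field.

\begin{corollary}
Let $\F$ be arbitrary, and assume that $G=G_\Delta$. The tensor product of two irreducible unitary representations $\pi_1$ and $\pi_2$ of $G$ has pure rank.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $e_\gamma(\pi_1\otimes\pi_2)$ commutes with the diagonal subgroup of $G\times G$. It lies in $\pi_1(U)''\otimes\pi_2(U)''$, so it also commutes with $U_\beta\times\{1\}$ for the highest root $\beta$ of each component. These subgroups generate $G\times G$, which acts irreducibly. So the projection is $0$ or $1$.
\end{proof}

\end{document}
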